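\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}

\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}

\title{\textbf{A simple proof of Tan's theorem\\ on multiple linear systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

How large must $n$ be before a linear system $|nA+T|$ imposes no unexpected
relation on any $k$ points? On a curve of genus $g$, duality gives the answer:
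degree $2g-1+k$ is enough. On a smooth complex projective surface $X$, Zariski
\cite{Zar} reduced the study of all multiple linear systems to the systems
$|nA+T|$ with $A$ nef. His work, completed by Cutkosky and Srinivas \cite{CS},
describes them for $n\gg0$. For $A$ nef and big, Tan \cite{Tan} obtained
effective forms of such results from a single theorem. This note gives a short
proof of that theorem.

\begin{definition}
A zero-dimensional subscheme $\Delta\subset X$ \emph{gives independent
conditions} on $|M|$ if $H^0(\sO_X(M))\to H^0(\sO_\Delta(M))$ is onto. For
$k\ge1$, the system $|M|$ is \emph{$(k-1)$-very ample} if this holds whenever
$\deg\Delta\le k$. It is \emph{$(-1)$-very ample} if $H^1(\sO_X(M))=0$.
\end{definition}

Divisors are integral, and $\sim$ denotes numerical equivalence. Put
$$
\fM(A,T)=\frac{((K_X-T)A+2)^2}{4A^2}-\frac{(K_X-T)^2}{4}.
$$

\begin{theorem}[{Tan \cite[Theorem 1.2]{Tan}}]\label{main}
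Let $A$ and $T$ be divisors on $X$ with $A$ nef and big, and let $n$ and $k\ge0$
be integers. Assume one of the following:
\begin{enumerate}
\item[\rm(a)] $n>k+\fM(A,T)$;
\item[\rm(b)] $k=0$, $n\ge\fM(A,T)$, and $T\sim K_X+\lambda A$ with
$\lambda\in\mathbb Q$.
\end{enumerate}
Suppose that $|nA+T|$ is not $(k-1)$-very ample. If $k\ge1$, let $\Delta$ be any
zero-dimensional subscheme of least degree that does not give independent
conditions on $|nA+T|$. If $k=0$, let $\Delta=\emptyset$. Then $\Delta$ is a
subscheme of an effective divisor $D\ne0$ with
$$
TD-D^2-K_XD\le k,\qquad DA=0.
$$
\end{theorem}

When $A$ is ample no such $D$ exists, and one gets effective forms of the
theorems of Serre and Matsusaka.

Write $nA+T=K_X+L$. Tan's proof extends the method of Reider \cite{Rei} and
Beltrametti--Sommese \cite{BS} to divisors $L$ that need not be nef. The
Cayley--Bacharach correspondence \cite{TV} attaches a rank two bundle to
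$\Delta$, Bogomolov's theorem \cite{Bog} destabilizes it, and $D$ arises from
comparing two invertible subsheaves. The other standard approach to Reider's
theorem, due to Miyaoka \cite{Miy} and Sakai \cite{Sak}, combines Zariski
decomposition with Kawamata--Viehweg vanishing; see also \cite{Laz1,Eno,YZ}. In
the general form \cite[Theorem 1.4]{Eno} it gives a curve that meets $\Delta$,
whereas we need one that contains $\Delta$. One can also deduce Bogomolov's
theorem from vanishing \cite{Fer} and then follow the first approach.

The proof below uses no rank two bundles, no instability theorem and no Zariski
decomposition, and it quotes no vanishing theorem. It rests on two observations.
\begin{itemize}
\item The methods above work to make $D$ the smaller half of $L$, so that
$2DA<LA$. Under Tan's hypothesis, $DA<LA$ is enough (Lemma \ref{num}). This
holds for every $D\le G/m$ with $G\in|mL-H|$ and $H$ ample. So any $G$ that is
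singular enough at the points of $\Delta$ will do, and we need not control it
elsewhere.
\item One maximal choice of an ideal sheaf extracts $D$ from $G$. It gives both
$\Delta\subset D$ and $D(L-D)\le\deg\Delta$, whatever the local structure of
$\Delta$ (Lemma \ref{key}).
\end{itemize}

What we contribute is this way of assembling the proof; the individual
techniques are known. Section 2 reproves a weak case of Nadel's vanishing
theorem by the covering method of Ramanujam, Kawamata and Viehweg (see
\cite{Ram,EV}). A reader who accepts Nadel's theorem needs only Sections 3
and 4. The duality step in Lemma \ref{key} is adapted from the curve embedding
theorem of Catanese, Franciosi, Hulek and Reid \cite[Theorem 1.1]{CFHR}. The
parameter count that produces $G$ is standard \cite{Laz1}, and Lemma
\ref{num}(2) is a connectedness argument in the manner of \cite{Ram,Bom}.

We take for granted only textbook facts: Riemann--Roch, Serre duality, the
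minimal resolution of a normal surface, the Hodge isomorphism
$H^1(\sO)\cong\overline{H^0(\Omega^1)}$ on a projective manifold, and the Hodge
index inequality $A^2N^2\le(AN)^2$ for divisors $A,N$ with $A^2>0$.

\section{Ramanujam's lemma and a generalization}

In this section we prove the vanishing statement that we need. From now on
$\Delta$ is a finite subscheme of $X$, possibly empty, with ideal $I_\Delta$.
Its length at a point $p\in\Delta$ is denoted by $d_p$, so that
$\mathfrak m_p^{d_p}\subset I_{\Delta,p}$. All ideals are coherent, and
$[\,\cdot\,]$ is the integral part.

\begin{lemma}[Ramanujam]\label{ram}
Let $\pi:Y\to X$ be a surjective morphism of smooth projective surfaces, let $H$
be an effective ample divisor on $X$, and let $C=(\pi^*H)_{\rm red}$. Then
$H^1(\omega_Y)\to H^1(\omega_Y(C))$ is zero.
\end{lemma}

\begin{proof}
The dual map is $H^1(\sO_Y(-C))\to H^1(\sO_Y)$, so we must show that
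$H^1(\sO_Y)\to H^1(\sO_C)$ is injective. Represent a class in its kernel by
$\bar\alpha$, with $\alpha$ a holomorphic $1$-form. By the Hodge isomorphism for
curves, $\alpha$ pulls back to zero on the normalization of each component of
$C$. If $\theta$ is a K\"ahler form in $c_1(H)$, then
$$
\int_Y i\,\alpha\wedge\bar\alpha\wedge\pi^*\theta
=\int_{\pi^*H}i\,\alpha\wedge\bar\alpha=0 .
$$
The first integrand is nonnegative, and it is positive wherever $\alpha\neq0$
and $\pi$ is \'etale. Hence $\alpha=0$.
\end{proof}

\begin{proposition}\label{van}
Let $L$ be a divisor on $X$, let $H$ be very ample, and let $m\ge2$. Suppose
that $G\in|mL-H|$ has $\mult_pG\ge m(d_p+1)$ for all $p\in\Delta$. Then there is
an ideal $J_0\subset I_\Delta$ such that
\begin{enumerate}
\item $J_0=\sO_X(-[G/m])$ outside a finite set;
\item the map $H^1(J_0(K_X+L))\to H^1(I_\Delta(K_X+L))$ is zero.
\end{enumerate}
\end{proposition}

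The multiplier ideal of $G/m$ has these properties, by \cite[Proposition 9.3.2
and Theorem 9.4.8]{Laz2}. Here is a direct proof.

\begin{proof}
Choose $H$ in its linear system to be reduced, disjoint from $\Delta$, and
without a component in common with $G$. Then $[(G+H)/m]=[G/m]$. Write
$G+H=mL+\dv f$. Let $X'$ be the blow-up of $X$ at the points of
$\Delta_{\rm red}$. Let $Y$ be the minimal resolution of the normalization of
$X'$ in the field $\mathbb C(X)(\sqrt[m]{f})$, with its map $\pi:Y\to X$. The
Galois group acts on $Y$, because the minimal resolution is unique. The divisor
$$
R=\pi^*L+\dv\sqrt[m]{f}
$$
satisfies $mR=\pi^*(G+H)$. So $R$ is invariant, and
$R\ge C:=(\pi^*H)_{\rm red}$.

For $S=R$ or $S=R-C$, let $\Omega_S$ be the invariant part of
$\pi_*\omega_Y(-S)$. Its local sections are the rational $2$-forms $\sigma$ on
$X$ with $\dv\pi^*\sigma\ge S$. Averaging shows that it is a direct summand, so
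by the Leray sequence $H^1(\Omega_S(L))$ embeds naturally in
$H^1(\omega_Y(\pi^*L-S))$. Since $\pi^*L-R$ is principal, Lemma \ref{ram} shows
that
$$
H^1(\Omega_R(L))\longrightarrow H^1(\Omega_{R-C}(L))\quad\text{is zero.}
$$
Define $J_0$ by $\Omega_R=J_0\,\omega_X$. It remains to check (1) and the
inclusion $\Omega_{R-C}\subset I_\Delta\,\omega_X$.

Let $E$ be a prime divisor on $X'$, with coefficient $\mu$ in the total
transform of $G+H$. Let $F\subset Y$ be a prime divisor mapping onto $E$, with
ramification index $e$. Then $\ord_FR=e\mu/m$, and Hurwitz's formula reads
$\ord_F\pi^*\sigma+1=e(\ord_E\sigma+1)$. Thus $\sigma$ is regular if
$\pi^*\sigma$ is, and since all orders are integers,
\begin{equation}\label{ord}
\ord_F\pi^*\sigma\ge\ord_FR\iff\ord_E\sigma+1>\mu/m
\iff\ord_E\sigma\ge[\mu/m].
\end{equation}
This gives (1) away from the finitely many points to which $\pi$ contracts a
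curve. Finally, let $E$ lie over $p\in\Delta$, and let $\sigma=g\,dx\wedge dy$
be a germ of $\Omega_{R-C}$ at $p$, in local coordinates $x,y$. We have
$F\not\subset C$ because $p\notin H$, so \eqref{ord} gives
$\mult_pg+1=\ord_E\sigma\ge d_p+1$. Hence
$g\in\mathfrak m_p^{d_p}\subset I_{\Delta,p}$.
\end{proof}

\section{Some auxiliary results}

\begin{definition}
A nonempty $\Delta$ is \emph{critical} for a divisor $M$ if it does not give
independent conditions on $|M|$, while all its proper subschemes do. The empty
scheme is \emph{critical} for $M$ if $H^1(\sO_X(M))\ne0$.
\end{definition}

\begin{lemma}\label{key}
Let $\Delta$ be critical for $M=K_X+L$, and write $I=I_\Delta$. Let
$J_0\subset I$ be a nonzero ideal such that $H^1(J_0(M))\to H^1(I(M))$ is zero.
Then there is an effective divisor $D\ne0$ with
$$
J_0\subset\sO_X(-D)\subset I,\qquad D(L-D)\le\deg\Delta .
$$
\end{lemma}

\begin{proof}
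There is a class $0\ne v\in H^1(I(M))$ that maps to zero in $H^1(I'(M))$ for
every ideal $I'\supsetneq I$. If $\Delta=\emptyset$, any $v\ne0$ will do.
Otherwise, criticality says that $H^1(I'(M))\to H^1(\sO_X(M))$ is injective for
$I'\supsetneq I$ but not for $I'=I$, and we take $v$ in the kernel for $I$.

Consider the ideals $J$ with $J_0\subset J\subset I$ such that $v$ has nonzero
image $\bar v$ in $H^1((I/J)(M))$. By hypothesis $J_0$ is one of them. Choose a
maximal one $J$, and put $\sF=(I/J)(M)$. Then $\bar v$ maps to zero in the
cohomology of every proper quotient of $\sF$. Therefore
\begin{equation}\label{inj}
\text{every homomorphism $\varphi:\sF\to\mathcal G$ with
$H^1(\varphi)(\bar v)\ne0$ is injective,}
\end{equation}
for any coherent sheaf $\mathcal G$. We apply this twice.

Let $D$ be the largest effective divisor with $J\subset\sO_X(-D)$, so that
$\sO_X(-D)/J$ has finite support. Put $I'=I+\sO_X(-D)$. The natural surjection
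$$
\sF\longrightarrow\bigl(I'/\sO_X(-D)\bigr)(M)
$$
has a kernel with finite support, so it is injective on $H^1$. By \eqref{inj} it
is an isomorphism. Hence $I(M)\to\sF$ factors through $I'(M)$, and the choice of
$v$ forces $I'=I$. This means that $\sO_X(-D)\subset I$, and that $\sF$ is a
subsheaf of $\sO_D(M)$ of colength $\deg\Delta$. Also $D\ne0$, since $\sF\ne0$.

The curve $D$ has dualizing sheaf $\omega_D=\sO_D(K_X+D)$; that is, the pairing
$$
\Hom(\sF,\omega_D)\times H^1(\sF)\longrightarrow H^1(\omega_D)
\longrightarrow\mathbb C
$$
is perfect \cite[III.7]{Har}. So some $\varphi:\sF\to\omega_D$ has
$H^1(\varphi)(\bar v)\ne0$, and it is injective by \eqref{inj}. At each generic
point of $D$ both sheaves have the same length as $\sO_D$, so the cokernel of
$\varphi$ has finite support. By Riemann--Roch on $D$,
\[
0\le\chi(\omega_D)-\chi(\sF)=D(K_X+D)-DM+\deg\Delta=\deg\Delta-D(L-D).\qedhere
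\]
\end{proof}

\begin{theorem}\label{curve}
Let $A$ be nef and big, and let $\Delta$ be critical for $K_X+L$. If $LA>0$ and
$L^2>\sum_{p\in\Delta}(d_p+1)^2$, then $\Delta$ is a subscheme of an effective
divisor $D\ne0$ with
$$
D(L-D)\le\deg\Delta,\qquad 0\le DA<LA .
$$
\end{theorem}

\begin{proof}
Fix a very ample divisor $H$. For $m\gg0$ we have $(K_X+H-mL)A<0$, so
$h^2(mL-H)=0$, and Riemann--Roch gives $h^0(mL-H)\ge\frac12m^2L^2+O(m)$.
Vanishing to order $m(d_p+1)$ at every $p\in\Delta$ imposes at most
$\frac12m^2\sum(d_p+1)^2+O(m)$ linear conditions. So for large $m$ there is a
divisor $G$ as in Proposition \ref{van}.

Apply Lemma \ref{key} to the resulting ideal $J_0$. From $J_0\subset\sO_X(-D)$
we get $D\le G/m$. Since $A$ is nef and $HA>0$, it follows that
$0\le DA\le LA-HA/m<LA$.
\end{proof}

Compared with \cite[Theorem 3.8]{Tan}, this asks more of $L^2$ when $\Delta$ is
not reduced, and it says less about $DA$. Neither loss matters for Theorem
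\ref{main}, as we now show.

\section{The effective bound}

In this section $A,T,n,k$ satisfy (a) or (b) of Theorem \ref{main}, and
$L=nA+T-K_X$. Expanding both sides gives the identity
\begin{equation}\label{id}
A^2L^2-(LA-2)^2=4A^2\bigl(n-\fM(A,T)\bigr).
\end{equation}

\begin{lemma}\label{num}
{\rm(1)} $LA>0$ and $L^2>k^2+4k$.

{\rm(2)} If a divisor $D$ satisfies $D(L-D)\le k$ and $0\le DA<LA$, then $DA=0$.
\end{lemma}

\begin{proof}
Assume (a). By \eqref{id} it is equivalent to
\begin{equation}\label{hyp}
A^2(L^2-4k)>(LA-2)^2 .
\end{equation}
Since $A^2L^2\le(LA)^2$, this gives $LA>kA^2+1$, that is, $LA-2\ge kA^2$.
Substituting back into \eqref{hyp}, we get $L^2-4k>k^2A^2\ge k^2$, which proves
(1). If $D$ were as in (2) with $DA\neq0$, then $1\le DA\le LA-1$, and so
$$
A^2(L^2-4k)\le A^2(L-2D)^2\le(LA-2DA)^2\le(LA-2)^2 .
$$
This contradicts \eqref{hyp}.

If (a) fails, then (b) holds with $n=\fM(A,T)$. Now $L$ is numerically
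proportional to $A$, so $A^2L^2=(LA)^2$, and \eqref{id} gives $LA=1$ and
$L^2=1/A^2$. As $k=0$, both assertions are clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The scheme $\Delta$ is critical for $K_X+L=nA+T$, and
$\sum d_p=\deg\Delta\le k$. By Lemma \ref{num}(1), we have $LA>0$ and
$$
\sum_{p\in\Delta}(d_p+1)^2\le\sum_{p\in\Delta}(d_p^2+3d_p)\le k^2+3k<L^2 .
$$
Theorem \ref{curve} gives an effective divisor $D\ne0$ containing $\Delta$, with
$D(L-D)\le k$ and $0\le DA<LA$. Then $DA=0$ by Lemma \ref{num}(2), and therefore
$TD-D^2-K_XD=D(L-D)\le k$.
\end{proof}

\begin{example}
Let $X=\mathbb P^2$, let $A$ be a line and let $T=K_X$, so that $\fM(A,T)=1$.
Take $k\ge1$ and $n=k+1$. Then $k$ points on a line $D$ are critical for
$nA+T\sim(k-2)A$, and $D(L-D)=k$. But $DA=1$, and no curve is orthogonal to $A$.
So both Lemma \ref{num}(2) and the theorem fail if equality is allowed in (a).
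\end{example}

\end{document}
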